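\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}

\title{Optimal single-track Gray codes and Gray codes for necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every odd prime $p$ there is a single-track Gray code of length $p$ and period $2^p-2$. More generally,
for every odd prime power $n=p^a$ the largest period of a single-track Gray code of length $n$ is exactly $2^n-2^{n/p}$.
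For every $n\ge2$ we determine the largest period of a code with evenly spaced heads. It is $2^n-O(2^{n/3})$, so
asymptotically optimal codes exist at all lengths. We also prove the conjecture of Degni and Drisko on Gray-ordered
necklaces, and we answer a question of Savage: the binary necklaces of every odd length can be listed by flipping one bit
at a time. No computer calculation is used.
\end{abstract}

\section{Introduction}

Two binary words are \emph{adjacent} if they differ in exactly one position. A \emph{single-track Gray code} (STGC) of
length $n$ and period $P$ is a cyclic sequence $(W_i)_{i\in\Z_P}$ of distinct words, with consecutive words adjacent, of the form
\[
W_i=t(i+h_1)\,t(i+h_2)\cdots t(i+h_n).
\]
Here $t\colon\Z_P\to\{0,1\}$ is the \emph{track} and $h_1,\dots,h_n$ are the \emph{heads}. The heads are \emph{evenly spaced} if
$h_j=(j-1)h$ for some $h$; these are the codes with ``$k$-spaced heads'' of \cite{SE}. A \emph{necklace} is a rotation class of
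binary words. A word, or its necklace, is \emph{primitive} if the word is not a proper power.

\subsection*{Previous results}

Hiltgen, Paterson and Brandestini \cite{HPB} introduced STGCs in 1996. They observed that $2n\mid P$, since all coordinates
change the same even number of times, and they constructed codes of period $2^{n-O(\sqrt n)}$ for all $n$. The main problem is to find the largest period.
It has been solved for two infinite families.
\begin{itemize}
\item For $n=2^a\ge4$ the answer is $2^n-2n$, by Etzion and Paterson \cite{EP} and Schwartz and Etzion \cite{SE}.
\item For $n=2p$, with $p$ an odd prime, the answer is $2^n-4$, by recent work of Shi and Dai \cite{SD}.
\end{itemize}
Recursive constructions for further lengths appear in \cite{EP,SE}. The one in \cite{SE} is asymptotically optimal provided that
an infinite family of asymptotically optimal seed codes is available.

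For an odd prime $n$, divisibility gives $P\le2^n-2$. Whether this bound is always attained is the best known open question on
STGCs \cite[Section 3.12]{Mu}. Dzoba \cite{Dz} extended the known range from $n\le19$ to $n\le47$. He also showed that the general
case would follow from a conjecture of Degni and Drisko \cite{DD}, which they had verified for $n\le37$.

A related question of Savage \cite{Sav}, \cite[Problem P17]{Mu} asks whether the necklaces of every odd length can be listed by
single bit flips; see also \cite[Section 7]{KPRW}. This was known only for finitely many lengths, by computation. Listings with at
most two flips per step exist for all lengths \cite{Va}.

\subsection*{New results}

\begin{maintheorem}\label{thm:A}
Let $n=p^a$, where $p$ is an odd prime and $a\ge1$. The largest period of an STGC of length $n$ is $2^n-2^{n/p}$. In particular,
an STGC of length $p$ and period $2^p-2$ exists for every odd prime $p$.
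\end{maintheorem}

With $\mu$ the M\"obius function, put
\[
M(n)=\sum_{d\mid n,\ d\text{ odd}}\mu(d)\,2^{n/d}.
\]

\begin{maintheorem}\label{thm:B}
For every $n\ge2$, the largest period of an STGC of length $n$ with evenly spaced heads is $M(n)$ if $n$ is odd or squarefree,
and $M(n)-2n$ otherwise. In particular, there is always an STGC of period at least $2^n-2^{n/3+1}-2n$.
\end{maintheorem}

\begin{maintheorem}[Savage's question]\label{thm:C}
For every odd $n\ge3$ there is a list containing exactly one word from each necklace of length $n$, in which consecutive words are
adjacent. For odd $n\ge5$ there are cyclic lists of this kind for the nonconstant necklaces and for the primitive necklaces.
\end{maintheorem}

\begin{maintheorem}[The Degni--Drisko conjecture]\label{thm:D}
For any $n$, delete from the binary reflected Gray code of length $n$ every word that is a rotation of an earlier word. Two
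consecutive words of the remaining list are adjacent, unless the first is a proper power of a primitive word of odd weight.
\end{maintheorem}

Theorem~\ref{thm:A} allows arbitrary heads. For general $n$, we do not decide whether unevenly spaced heads can improve on the
value in Theorem~\ref{thm:B}.

Several tools come from earlier work. The reflected Gray code order is the order used in the kneading theory of unimodal maps
\cite{MSS}. The lemmas of Section~\ref{sec:order} are versions of standard facts of that theory, and the substitution in
Section~\ref{sec:odd} is the $*$-product of \cite{DGP}. Closing a list of necklaces by P\'osa rotations is an idea of
\cite{Dz}. For even lengths we extend the method of Shi and Dai \cite{SD}, who combined an Euler circuit with a theorem of Fink
\cite{Fi}. The upper bound in Theorem~\ref{thm:B} is essentially the structure theorem of \cite{SE}, and the upper bound in
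Theorem~\ref{thm:A} uses a theorem of Sands \cite{Sa}. Apart from Fink's theorem, all of these tools are proved below.

\section{The Gray order}\label{sec:order}

A finite word is \emph{even} or \emph{odd} according to its number of ones. We write $x'$ for $x$ with its last letter flipped,
$x^\infty$ for $xxx\cdots$, and $\rho(x_1\cdots x_n)=x_2\cdots x_nx_1$. A \emph{$j$-factor} of a finite word is a prefix of
length $j$ of one of its rotations.

For distinct words $u,v$ of the same finite or infinite length, put $u<v$ if the shortest prefix of $u$ that is not a prefix of
$v$ is even. On words of length $n$ this is the order of the reflected Gray code, from $0^n$ to $10^{n-1}$. We use the
following facts without comment.
\begin{itemize}
\item If $u<v$, then $cu<cv$ when $c$ is even, and $cu>cv$ when $c$ is odd.
\item If $u<v$ are finite, then $us<vt$ for all $s,t$ of equal length. So the words with a given prefix form an interval.
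\item If $w$ is even, then $w'$ is the next larger word of the same length.
\end{itemize}
A word is \emph{maximal} if it is at least as large as all its rotations. A power $h^m$ is maximal if and only if $h$ is. Let
$z^*$ denote the maximal rotation of $z$. Let $\LL_n$ be the increasing list of maximal words of length $n$. It starts with
$0^n,1^n$. All its other words begin with $10$, and it ends with $10^{n-1}$.

\begin{lemma}\label{lem:prefix}
Let $x$ be maximal and let $c$ be a nonempty prefix of $X=x^\infty$. If $c$ is even, then $X\le cX$ and $X\le c^\infty$. If $c$ is
odd, then $X\ge c^\infty$.
\end{lemma}

\begin{proof}
Write $X=cX_1$, so that $X_1\le X$. If $c$ is even, then $X\le cX\le c^2X\le\cdots$, and hence $X\le c^\infty$. If $c$ is odd, then
$X\ge cX$, whereas $X<c^\infty$ would give $cX>c^\infty>X$.
\end{proof}

\begin{lemma}\label{lem:last}
Let $x=rs$ with $r,s$ nonempty, and suppose that $x\ge\rho^{|r|}x$ and $x\ge\rho^{|s|}x$. Then $s'r<x'$, unless
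\begin{enumerate}
\item[(i)] $sr=x$ and $s$ is even, or
\item[(ii)] $s'r=x'$ and both $r$ and $s'$ are odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=bt$ with $|b|=|s|$. Then $s\le b$, $t\le r$ and $x'=bt'$. If $s'<b$, we are done.

If $s'>b$, then $s=b$ and $s$ is even. Now $sr\le st$ gives $r\le t$, so $r=t$ and (i) holds.

If $s'=b$, then $s<s'$, so $s'$ is odd. Also $r$ and $t$ have different parities, so $t<r$ and $t'\le r$. If $t'<r$, then
$s'r<s't'=x'$. If $t'=r$, then $r$ is odd and (ii) holds.
\end{proof}

Recall that two commuting words are powers of one primitive word.

\begin{corollary}\label{cor:rung}
Let $|x|=dk$ with $k$ odd. If $x>\rho^{id}x$ for $0<i<k$, then $x'>\rho^{id}(x')$ for $0<i<k$. In particular, if $x$ is
a primitive maximal word of odd length, then so is $x'$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:last} with $|r|=id$. Case (i) is excluded by hypothesis. In case (ii), $r$ and $s'$ are powers of a word of
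length $d\gcd(i,k)$. Both exponents are odd, because both words are odd. But their sum divides the odd number $k$, which is impossible.
\end{proof}

\begin{corollary}\label{cor:power}
Let $e$ be an even maximal word that is not a proper power of an even word. Then $e'$ is primitive and maximal, and for every $m\ge1$
the successor of $e^m$ in $\LL_{m|e|}$ is $(e')^m$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:last} to $e=rs$. In case (i), $r$ and $s$ are commuting even words. They are then powers of one even word
(their primitive root or its square), contrary to hypothesis. In case (ii), $e'$ would be even. So $e'$ is strictly larger than its
other rotations. By Lemma~\ref{lem:prefix}, a word of $\LL_{m|e|}$ that begins with $e$ is at most $e^m$, and one that begins with
$e'$ is at least $(e')^m$.
\end{proof}

\section{The Degni--Drisko conjecture}\label{sec:DD}

\begin{proposition}\label{prop:DD}
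Let $x<y$ be consecutive in $\LL_n$. Then $x$ and $y$ are adjacent, unless $x$ is a proper power of an even word.
\end{proposition}

\begin{proof}
Write $x=wu$ and $y=w'v$, where $w$ ends at the first difference. Thus $w$ is even. Put $j=|w|$, $X=x^\infty$ and $Y=y^\infty$.
We must show that $u=v$, apart from the stated exception. Since $x$ and $y$ are consecutive,
\begin{equation}\label{eq:gap}
\text{no word $z$ satisfies } x<z^*<y .
\end{equation}

Let $s$ be a nonempty proper suffix of $w$ or $w'$, and let $b$ be the common prefix of $x$ and $y$ of length $|s|$. Each of $s,s'$
occurs in $x$ or in $y$, so both are at most $b$. Hence either $s<b$, or $s=b$ and $s$ is odd. This has two consequences for words
$t$ of length $n-j$.
\begin{enumerate}
\item[(B1)] If $t\ge u$, the rotations of $wt$ that start at positions $2,\dots,j$ are at most $x$.
\item[(B2)] If $t>v$, the rotations of $w't$ that start at positions $2,\dots,j$ are smaller than $y$.
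\end{enumerate}
Indeed, such a rotation is $stc$, where $cs=w$ or $cs=w'$ respectively. If $s<b$, both claims are clear. If $s$ is odd, then
$stc\le suc\le x$ in the first case and $stc<svc\le y$ in the second.

\medskip\noindent\emph{Step 1: $u\le v$.}
Suppose that $u>v$ and put $z=w'u$. Then $x<z<y$. By (B2), the rotations of $z$ starting at positions $2,\dots,j$ are smaller than
$y$. A rotation starting later begins with a $j$-factor of $x$, which is at most $w$, so it too is smaller than $y$. This
contradicts \eqref{eq:gap}.

\medskip
From now on assume $u<v$, and regard $y$ as a cyclic word. All its $j$-factors are at most $w'$. Call an occurrence of $w'$ in a
cyclic word a \emph{peak}. The rotation of $y$ starting at a peak is $w't\le w'v$, so
\begin{equation}\label{eq:tail}
t\ge v>u.
\end{equation}
To \emph{lower} a peak is to flip its last letter.
\begin{enumerate}
\item[(L)] If $z$ is obtained from $y$ by lowering pairwise disjoint peaks, then every $j$-factor of $z$ that contains a flipped
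letter is at most $w$. Hence all $j$-factors of $z$ are at most $w'$, and $z$ has no new peaks.
\end{enumerate}
To see this, note that such a factor contains only one flipped letter. So it is a $j$-factor of a word $wt$, with $t$ as in
\eqref{eq:tail}, and it starts at one of the positions $1,\dots,j$. It is $w$ itself, or (B1) applies.

\medskip\noindent\emph{Step 2: the peaks of $y$ are pairwise disjoint.}
Suppose that two peaks start at distance $l$, where $0<l<j$. Then $w'=cs$, where $|c|=l$ and $s$ is also a prefix of $w'$. By
the observation preceding (B1), $s$ is odd, so $c$ is even. Since $cw'$ begins with $w'$, every $c^iw'$ is a prefix of
$c^\infty$. By Lemma~\ref{lem:prefix}, $Y\le c^\infty$. Some shift of $Y$ begins with $cw'$, and $Y$ lies between this shift and
$c^\infty$. Therefore
\begin{equation}\label{eq:cw}
Y\text{ begins with }cw'.
\end{equation}
This holds for every such distance. Now let $l$ be the least one.

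Suppose first that $Y=c^\infty$. Put $z=wv$, so $z>x$. By (L), $z^*$ begins with $w$ or $w'$, and hence with $c$. So $z^*\le y$ by
Lemma~\ref{lem:prefix}, and $z^*\ne y$ by parity. This contradicts \eqref{eq:gap}.

Hence $Y<c^\infty$, and no shift of $Y$ equals $c^\infty$. So there is a largest $k\ge1$ such that $c^kw'$ occurs in $Y$. An
occurrence of $c^kw'$ is a chain of $k+1$ peaks at successive distances $l$. Let $F$ be the set of last peaks of these chains.

No peak in $F$ is followed by another peak at a distance $l_1<j$. Otherwise it begins an occurrence of $c_1w'$, where $c_1$ is the
prefix of $w'$ of length $l_1\ge l$. By \eqref{eq:cw} for both $l$ and $l_1$, the word $cw'$ is a prefix of $c_1w'$. The chain
could then be extended, contrary to the choice of $k$.

Thus the peaks in $F$ are pairwise disjoint, and the last letter of each lies in no other peak. Lower them all to obtain $z$. By (L),
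the peaks of $z$ are exactly the peaks of $y$ outside $F$. There is at least one, since the first peak of a chain is not in $F$. So
$z^*$ begins with $w'$, and $z^*>x$. By Lemma~\ref{lem:prefix}, $(z^*)^\infty\le c^\infty$. But $(z^*)^\infty$ does not contain
$c^kw'$, so it is smaller than the shift of $Y$ that begins with $c^kw'$. Hence $z^*<y$, contradicting \eqref{eq:gap}.

\medskip\noindent\emph{Step 3: $x$ is a proper power of an even word.}
Cut $y=B_1\cdots B_r$ at the starts of its peaks. By Step~2, each $B_i$ begins with $w'$. Let $A_i$ be $B_i$ with this prefix
replaced by $w$, and put $z=A_1\cdots A_r$. By (L), all $j$-factors of $z$ are at most $w$. So $z^*<y$, and $z^*\le x$ by
\eqref{eq:gap}. Together with \eqref{eq:tail}, this gives for every $i$, with indices modulo $r$,
\[
A_iA_{i+1}\cdots A_{i+r-1}\ \le\ x\ <\ A_iB_{i+1}\cdots B_{i+r-1}.
\]
In particular $r\ge2$, and $x$ begins with $A_i$. The outer words begin with $A_iw$ and $A_iw'$, so $A_iw$ is even, and hence
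$A_i$ is even. Lemma~\ref{lem:prefix} now gives $X\le A_iX$ for every $i$. Therefore
\[
X\le A_1X\le A_1A_2X\le\dots\le zX\le xX=X .
\]
Equality holds throughout. So $z=x$, and $X=A_i^\infty$ for every $i$. The even words $A_i$ are thus powers of the primitive root
$h$ of $x$, and they are powers of $h^2$ if $h$ is odd. Since $r\ge2$, the word $x$ is a proper power of an even word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
In the exceptional case of Proposition~\ref{prop:DD}, write $x=e^m$ with $e$ even and as short as possible, so $m\ge2$. By
Corollary~\ref{cor:power}, $y=(e')^m$, where $e'$ is odd and primitive.

The largest rotation of a nonzero word begins with $1$. Its smallest rotation ends with $1$, because moving a final $0$ to the
front makes the word smaller. Moreover, $1s>1t$ if and only if $s1<t1$. So the list in Theorem~\ref{thm:D} consists of $0^n$,
followed by the words $\rho(x)$ for $x\in\LL_n\setminus\{0^n\}$ in reverse order. Its first step, to $0^{n-1}1$, is a single flip.
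Any step that is not a single flip starts at a word $\rho((e')^m)=(\rho(e'))^m$ as above.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $n\ge3$ be odd. Then the words of $\LL_n$ are alternately even and odd. If $x\ne10^{n-1}$ is an odd word of $\LL_n$ with
successor $y$, then $x=wu$ and $y=w'u$, where $u$ begins with $1$.
\end{corollary}

\begin{proof}
An even word of odd length has an even primitive root, so its successor is odd by Corollary~\ref{cor:power}. If $x$ is odd,
Proposition~\ref{prop:DD} gives $x=wu$ and $y=w'u$ with $w$ even. So $y$ is even, and $u$ is odd and hence nonempty.

Suppose that $u$ begins with $0$. Then $z=w1^{|u|}$ satisfies $x<z<y$. Its rotations starting at positions $2,\dots,|w|$ are at
most $x$, by (B1). Those starting later begin with $11$, so they are smaller than $y$, which begins with $10$. This contradicts
\eqref{eq:gap}.
\end{proof}

\section{Necklaces of odd length}\label{sec:odd}

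In this section $n\ge5$ is odd. When $n$ is composite, $\LL_n$ has steps that are not single flips. We cut out intervals
containing these steps, check that what remains is a path in the cube, and reinsert the removed necklaces two at a time. When $n$
is prime nothing is removed, and Lemmas~\ref{lem:window}--\ref{lem:mark} are vacuous.

A \emph{seed} is an even primitive maximal word $e$ whose length $d$ divides $n$, with $1<d<n$. Put $k=n/d$, so that $d,k\ge3$.
Both $e$ and $e'$ are primitive and maximal, and both begin with $10$. Let $\varphi_e$ be the substitution $0\mapsto e$,
$1\mapsto e'$. It preserves parity and order. The \emph{window} of $e$ is $\WW_e=\varphi_e(\LL_k)$. We view words of length $n$ as
consisting of $k$ \emph{blocks} of length $d$.

\begin{lemma}\label{lem:window}
Let $e$ be a seed.
\begin{enumerate}
\item[(a)] In a word of $\{e,e'\}^k$, every $d$-factor that does not start at a block boundary is smaller than $e$.
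\item[(b)] $\WW_e$ is the set of maximal words in $\{e,e'\}^k$. It is the interval of $\LL_n$ from $e^k$ to $e'e^{k-1}$.
\item[(c)] The words of $\LL_n$ immediately before and after $\WW_e$ are $P_e=e^{k-1}f$ and $S_e=e'e^{k-2}f$, for some word $f$
adjacent to $e$. In particular, $P_e$ and $S_e$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a factor is a nontrivial rotation of $e$ or of $e'$. In the first case it is smaller than $e$. In the second it is
smaller than $e'$, and it differs from $e$ by parity.

(b) By (a), only rotations by whole blocks can exceed $\varphi_e(t)$. So $\varphi_e(t)$ is maximal if and only if $t$ is. Now let
$x$ be maximal with $e^k<x\le e'e^{k-1}$. By Lemma~\ref{lem:prefix}, $x$ begins with $e'$. Suppose that $g$ is its first block
outside $\{e,e'\}$. Some rotation of $x$ begins with $e'e^ig$, where $0\le i\le k-2$. This rotation is at most $e'e^{k-1}$ and
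$e'e^i$ is odd, so $g\ge e$. Also $g\le e'$, since $x$ is maximal. This is a contradiction.

(c) The predecessor $P$ of $e^k$ is odd, so it is adjacent to $e^k$ by Corollary~\ref{cor:odd}. Its altered block $f$ is smaller than
$e$. That block is the last one, since otherwise $e^{k-1}f$ would be a larger rotation. So $P=e^{k-1}f$.

Consider $e'e^{k-2}f$. Each of its $d$-factors other than the initial one is a nontrivial rotation of $e'$ or a $d$-factor of $P$,
and so is smaller than $e'$. Thus this word is maximal, and it exceeds $e'e^{k-1}$. The successor of $e'e^{k-1}$ therefore exists
and has the form $S=e'e^{k-2}g$ with $f\le g<e$. By Corollary~\ref{cor:odd}, $S$ differs from $e'e^{k-1}$ in a single position $q$.

We claim that $e'$ occurs in the cyclic word $S$ only at the start. Another occurrence cannot start at a block boundary, so by (a)
it contains position $q$. The next $d$ letters then avoid $q$ and do not start at a boundary, so they form a word smaller than
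$e$. Since $e'$ is odd and $S$ begins with $e'e$, this gives a rotation larger than $S$. The claim follows.

Every $d$-factor of $z=e^{k-1}g$ is a rotation of $e$ or a noninitial $d$-factor of $S$, so it is at most $e$. Hence $z^*$ begins
with $e$. By Lemma~\ref{lem:prefix} and parity, $z^*<e^k$. So $z\le z^*\le P$, which gives $g\le f$. Thus $g=f$.
\end{proof}

Call a seed \emph{basic} if it is not a concatenation of copies of $e$ and $e'$ for a shorter seed $e$. Every nonconstant maximal
word that is not primitive is a power of $e$ or $e'$ for some seed $e$, by Corollary~\ref{cor:rung}. By
Lemma~\ref{lem:window}(b), it lies in the window of a basic seed.

Let $\ZZ_e$ be the set of words of length $n$ that agree with $e^k$ at all positions not divisible by $d$, with at most one
exception. It contains $\WW_e$, $P_e$ and $S_e$. At least two blocks of a word in $\ZZ_e$ begin with $10$, so
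\begin{equation}\label{eq:two}
\text{every word of $\ZZ_e$ contains $10$ at least twice within its first $n-1$ letters.}
\end{equation}

\begin{lemma}\label{lem:disjoint}
If $e$ and $f$ are distinct basic seeds, then $\ZZ_e\cap\ZZ_f=\emptyset$.
\end{lemma}

\begin{proof}
Let $d=|e|\le D=|f|$ and suppose that $x\in\ZZ_e\cap\ZZ_f$. There are at most two exceptional positions, one for each seed.

Suppose that $d\mid D$. One of the $n/D\ge3$ blocks of length $D$ contains no exceptional position. This block shows that $f$
agrees with $e^{D/d}$ at all positions not divisible by $d$. So $f\in\{e,e'\}^{D/d}$, and either $f=e$ or $f$ is not basic.

Otherwise let $g=\gcd(d,D)$. The odd numbers $d/g$ and $D/g$ satisfy $1<d/g<D/g$, so $D/g\ge5$. Fix a residue $r$ modulo $g$.
Among the $D/g$ classes of positions modulo $D$ that reduce to $r$, choose one that is nonzero and has no exceptional position.
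The word $x$ is constant on this class. The class meets every class modulo $d$ that reduces to $r$. Hence the letters of $e$ at
the positions $i<d$ with $i\equiv r\pmod g$ are all equal. As this holds for every $r$, one of $e,e'$ is a power of a word of
length $g<d$. But both are primitive.
\end{proof}

Let $\RR$ be the set of nonconstant words of $\LL_n$ that lie in no window of a basic seed. All its words are primitive. By
Lemma~\ref{lem:disjoint} and \eqref{eq:two}, if $e$ is basic then every maximal word in $\ZZ_e\setminus\WW_e$ belongs to $\RR$. In
particular $P_e,S_e\in\RR$. By Proposition~\ref{prop:DD} and Lemma~\ref{lem:window}(c), the set $\RR$ in increasing order is a path $\Pi$
in the cube, and $\Pi$ contains the edge $P_eS_e$ for every basic seed $e$.

By Corollary~\ref{cor:rung} and Lemma~\ref{lem:window}(b), $\RR$ is closed under $x\mapsto x'$. Each pair $\{x,x'\}\subseteq\RR$ is
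an edge of $\Pi$, which we call a \emph{rung}.

\begin{lemma}\label{lem:mark}
For each basic seed $e$ there is a position $q<n$ with the following property. If $z\in\{e,e'\}^k$ begins with $e'$, then the word
$\hat z$ obtained by flipping position $q$ lies in $\RR\cap\ZZ_e$.
\end{lemma}

\begin{proof}
Let $q$ be the position of the second $1$ in $e'1$. Then $q\le d+1$, and $q\ne d$ because $e'$ is odd. Every $z$ as in the
statement begins with $10^{q-2}1$.

The cyclic word $z$ does not contain $10^{q-1}$. Indeed, every block begins with $1$, so an occurrence would lie inside a block.
Then $q<d$, and the $d$-factor starting there would exceed $e'$, contrary to Lemma~\ref{lem:window}(a).

It follows that $\hat z$ contains $10^{q-1}$ exactly once, at its start. This is the largest word of length $q$, so $\hat z$ is
maximal. Since $d\nmid q$, we have $\hat z\in\ZZ_e\setminus\WW_e$.
\end{proof}

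For such a word $z$ we have $\widehat{z'}=(\hat z)'$. To \emph{insert} the pair $\{z,z'\}$ is to replace the rung
$\{\hat z,(\hat z)'\}$ by the path
\[
\hat z,\quad z,\quad z',\quad(\hat z)' .
\]
Distinct pairs use distinct rungs. For one seed this holds because $z\mapsto\hat z$ is injective, and for different seeds it
follows from Lemma~\ref{lem:disjoint}.

\begin{lemma}\label{lem:close}
There is a cycle in the cube with vertex set $\RR$ that contains the rung $\{10^{n-2}1,10^{n-1}\}$ and, for every basic seed $e$,
the edge $P_eS_e$ and all rungs in $\ZZ_e$.
\end{lemma}

\begin{proof}
For $1\le a\le n-2$, let $x_a$ be the even word of length $n$ with prefix $10^a1^{n-2-a}$. One of $x_a,x_a'$ is $10^a1^{n-1-a}$,
which is primitive and maximal. So both lie in $\RR$, by Corollary~\ref{cor:rung} and \eqref{eq:two}. We have
$x_1<x_2<\dots<x_{n-2}$. The path $\Pi$ starts at $x_1=101^{n-2}$, which is the successor of $1^n$ by Corollary~\ref{cor:odd}. It ends at
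$x_{n-2}'=10^{n-1}$. The words $x_{a-1}$ and $x_a'$ differ once in their first $n-1$ letters and have opposite parity, so they are adjacent.

For $a=2,\dots,n-3$ in turn, the current path starts at $x_{a-1}$ and agrees with $\Pi$ from $x_{a-1}'$ onwards. Add the edge
$x_{a-1}x_a'$ and delete the rung $x_ax_a'$. This reverses the initial segment ending at $x_a$, so the new path starts at $x_a$.
Finally add the edge $x_{n-3}x_{n-2}'$, which closes the cycle. By \eqref{eq:two}, no deleted rung lies in any $\ZZ_e$.
\end{proof}

For $n=5$ the cycle is $10010,\ 10110,\ 10111,\ 10011,\ 10001,\ 10000$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $n=3$ take $111,101,100,000$. Let $n\ge5$.

\emph{Primitive necklaces.} For each basic seed $e$, the primitive words of $\WW_e$ begin with $e'$. By Corollary~\ref{cor:rung}
they split into pairs $\{z,z'\}$. Insert all these pairs into the cycle of Lemma~\ref{lem:close}. The result is a cycle through
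exactly the primitive maximal words.

\emph{Nonconstant necklaces.} Start again from the cycle of Lemma~\ref{lem:close}. For each basic seed $e$, replace the edge $P_eS_e$
by the path $P_e,\ e^k,\ e'e^{k-1},\ S_e$. By Corollary~\ref{cor:odd}, the words of $\LL_k$ other than $0^k$ and $10^{k-1}$ split
into pairs $\{wu,w'u\}$ in which $u$ begins with $1$. The corresponding two words of $\WW_e$ are rotations of
$z=\varphi_e(uw)$ and $z'=\varphi_e(uw')$, and $z$ begins with $e'$. Insert all these pairs $\{z,z'\}$. Every nonconstant necklace
is now represented exactly once.

\emph{All necklaces.} Make the same replacements and insertions in the path $\Pi$ instead of the cycle. Then put $1^n$ at the
beginning and $0^n$ at the end.
\end{proof}

By \eqref{eq:two}, no insertion uses the rung $\{10^{n-2}1,10^{n-1}\}$. Deleting it from the first cycle gives the following
statement, which is trivial for $n=3$.

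\begin{corollary}\label{cor:path}
For odd $n\ge3$ there is a path in the cube from $10^{n-1}$ to $10^{n-2}1$ whose vertices are exactly the primitive maximal words.
\end{corollary}

\section{Construction of the codes}\label{sec:codes}

Let $\sigma(x_1\cdots x_n)=x_2\cdots x_n\bar x_1$, where the bar denotes complementation. Both $\rho$ and $\sigma$ preserve
adjacency. Their orders are $n$ and $2n$, and $\sigma$ changes parity. The following lifting lemma is standard \cite{EP}.

\begin{lemma}\label{lem:lift}
Let $g\in\{\rho,\sigma\}$ have order $N$. Suppose that consecutive words of $W_0,\dots,W_L$ are adjacent, that $W_0,\dots,W_{L-1}$ lie in
distinct $g$-orbits of size $N$, and that $W_L=g^sW_0$ with $\gcd(s,N)=1$. Then there is an STGC of period $NL$ with evenly spaced heads.
\end{lemma}

\begin{proof}
Extend the sequence by $W_{i+L}=g^sW_i$. This gives a cyclic sequence of $NL$ distinct words with consecutive words adjacent. Choose
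$r$ with $rs\equiv1\pmod N$ and put $h=rL$. Then $W_{i+h}=gW_i$, so the $j$th letter of $W_i$ is the first letter of $W_{i+(j-1)h}$.
\end{proof}

\subsection*{Odd lengths}

The last word $10^{n-2}1$ of the path in Corollary~\ref{cor:path} is adjacent to $0^{n-1}1=\rho(10^{n-1})$. Apply
Lemma~\ref{lem:lift} with $g=\rho$ and $s=1$. The resulting STGC consists of all primitive words. Their number is
$\sum_{d\mid n}\mu(d)2^{n/d}$, which equals $M(n)$ for odd $n$.

\subsection*{Even lengths}

Call a word of any length $n$ \emph{free} if its stabilizer in $\langle\sigma\rangle$ is trivial. The only involution of this group
is the complementation $\sigma^n$, which fixes no word. So all stabilizers have odd order. The map $\sigma$ acts as rotation on the
cyclic word $x\bar x$. For an odd divisor $k$ of $n$, the subgroup of order $k$ therefore fixes exactly the $2^{n/k}$ words
$b\bar bb\cdots b$ with $|b|=n/k$. For $b=0^{n/k}$ the stabilizer has order exactly $k$. By M\"obius inversion, there are $M(n)$ free words.

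\begin{lemma}\label{lem:free}
Of two adjacent words, at least one is free.
\end{lemma}

\begin{proof}
Add words over $\mathbb F_2$, so that $\sigma$ is an affine map with linear part $\rho$. Suppose that $x$ and $x+\varepsilon$, where
$\varepsilon$ is a unit vector, are fixed by nonidentity elements $g$ and $h$ respectively. The linear parts $\alpha,\beta$ of $g,h$ are
nontrivial rotations of odd order. The sum $z+gz+hz+ghz$ vanishes for $z=x$ and for $z=x+\varepsilon$. Hence
$\varepsilon+\alpha\varepsilon+\beta\varepsilon+\alpha\beta\varepsilon=0$. This forces $\alpha\beta=1$ and $\alpha=\beta$, which
is impossible for a nontrivial rotation of odd order.
\end{proof}

Now let $n=2m$. Write $n=2^ab$ with $b$ odd, and let $b_0$ be the product of the primes dividing $b$. The exponent of $2$ in
$M(n)$ is $n/b_0=2^ab/b_0$. It equals $a+1$ exactly when $a=1$ and $b=b_0$. Thus
\begin{equation}\label{eq:parity}
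\text{for even $n$, the number $M(n)/2n$ of free orbits is odd if and only if $n$ is squarefree.}
\end{equation}
We construct a code that uses all free orbits if $n$ is squarefree, and all but one otherwise. For $n=4$ the orbit of $0000$
is such a code. So we may assume $m\ge4$ when $n$ is not squarefree.

We use the following theorem of Fink \cite{Fi}: \emph{if the vertices of a cube of dimension at least $2$ are split into pairs in
any way, then some perfect matching of the cube forms a single cycle together with these pairs.}

\medskip\noindent\emph{Ports.}
Write a word of length $n$ as $(X,Y)$, where $X$ and $Y$ consist of its letters in odd and in even positions. Let $\tau$ denote the
map $\sigma$ on words of length $m$. Then
\[
\sigma(X,Y)=(Y,\tau X),\qquad\sigma^2(X,Y)=(\tau X,\tau Y).
\]
Let $K_Y$ be the stabilizer of $Y$ in $\langle\tau\rangle$. Subgroups of odd order of $\langle\sigma\rangle$ lie in
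$\langle\sigma^2\rangle$, so $(X,Y)$ is free if and only if $K_X\cap K_Y$ is trivial.

A \emph{port} $[X,Y]$ is the $\sigma^2$-orbit of a free word $(X,Y)$. Each free $\sigma$-orbit consists of two ports, $[X,Y]$ and
$[Y,\tau X]$, which we call \emph{mates}. Two ports are \emph{adjacent} if they contain adjacent words.

Choose a representative $Y$ of each $\tau$-orbit, including $Y=0^m$. The \emph{fibre} $F_Y$ is the set of ports $[X,Y]$. The fibres
partition the ports, and the mate of $[X,Y]$ lies in the fibre belonging to the orbit of $X$.

\medskip\noindent\emph{Cells.}
We partition the ports into \emph{cells}, each spanned by a cube of dimension at least $1$.

If $Y$ is free, then $X\mapsto[X,Y]$ is a bijection from the $m$-cube to $F_Y$. We take $F_Y$ as one cell.

Suppose that $|K_Y|=k>1$, and put $d=m/k$. For $\tau^i\in K_Y$ we have $\tau^iX+Y=\rho^i(X+Y)$. Here $K_Y=\langle\tau^{2d}\rangle$,
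and $\langle\rho^{2d}\rangle=\langle\rho^d\rangle$ because $k$ is odd. So the ports of $F_Y$ are represented, once each, by the
words $(x+Y,Y)$ such that $x>\rho^{id}x$ for $0<i<k$. By Corollary~\ref{cor:rung}, the map $x\mapsto x'$ splits $F_Y$ into pairs
of adjacent ports. We take these pairs as cells.

If $n$ is not squarefree, we make one change. We delete the ports $[10^{m-1},0^m]$ and $[0^m,0^m]$, which are mates. We split the rest of
$F_{0^m}$ into the cells
\[
C_i=\{[X,0^m]:\text{the last $1$ of $X$ is in position $i$}\},\qquad2\le i\le m .
\]
By \eqref{eq:parity}, the number $L$ of remaining pairs of mates is odd in all cases.

\medskip\noindent\emph{Connectivity.}
Let $\Gamma$ be the multigraph whose vertices are the cells and whose edges are the pairs of mates. All its degrees are even. We
show that it is connected.

Two unsplit fibres $F_X,F_Y$ with $X,Y$ free are joined by $[X,Y]$ and its mate. By Lemma~\ref{lem:free}, each cell in a fibre
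$F_Y$ with $Y$ not free contains a port $[X,Y]$ with $X$ free. So it is joined to a cell in the fibre of a free word.

It remains to join each $C_i$ to an unsplit fibre of a free word. Take $X=0^{i-1}10^{m-i}$ if $i<m$, and $X=10^{m-2}1$ if $i=m$.
The cyclic word $X\bar X$ has six runs, so $X$ is not in the orbit of $0^m$. A nontrivial symmetry of odd order would have order
$3$. Together with complementation it would make all six runs equally long. One run has length $1$ and $m\ge4$, so this is
impossible. Hence $X$ is free, and $[X,0^m]\in C_i$ gives the required edge.

\medskip\noindent\emph{A cycle through the orbits.}
An Euler circuit of $\Gamma$ pairs the ports within each cell so that these pairs and the pairs of mates form one cycle through all
ports. Treat the cells of dimension at least $2$ one at a time. Removing the pairs chosen within such a cell leaves paths whose
ends pair up its ports. By Fink's theorem, a perfect matching of the cube reconnects these paths into one cycle. At the end, all
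the chosen pairs consist of adjacent ports.

We obtain a cyclic ordering $O_0,\dots,O_{L-1}$ of the remaining free orbits in which consecutive orbits contain adjacent words.
Choose $v_i\in O_i$, put $v_L=v_0$, and choose $a_i\in\Z_{2n}$ such that $v_i$ is adjacent to $\sigma^{a_i}v_{i+1}$. Put
$W_i=\sigma^{a_0+\dots+a_{i-1}}v_i$. Then consecutive words $W_i$ are adjacent, and $W_L=\sigma^sW_0$ with $s=\sum a_i$. Since $L$
is odd and $\sigma$ changes parity, $s$ is odd.

\medskip\noindent\emph{Making $s$ coprime to $2n$.}
Let $p$ be an odd prime dividing $n$, let $k$ be the largest power of $p$ dividing $n$, and put $e=0^{m/k}$. Choose a fibre $F_Y$
with $|K_Y|=k$. One of its cells is given by
\[
x=e'e^{k-1},\qquad x'=e'e^{k-2}e'.
\]
The word $x'$ is adjacent both to $x$ and to its rotation $e^{k-1}e'$. So $(x'+Y,Y)$ is adjacent both to $(x+Y,Y)$ and to its
image under an element of order $k$ of $\langle\sigma\rangle$. At the step given by this cell there are therefore two admissible values
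of $a_i$ whose difference has order $k$ in $\Z_{2n}$. This difference is not divisible by $p$, and it is divisible by every other
prime dividing $2n$.

One of the two values makes $p\nmid s$, and the choice does not affect $s$ modulo the other primes dividing $2n$. Different primes use
different fibres, and hence different steps. So we can arrange that $\gcd(s,2n)=1$. Lemma~\ref{lem:lift} gives an STGC with evenly
spaced heads and period $2nL$. This is $M(n)$ if $n$ is squarefree and $M(n)-2n$ otherwise.

\section{Upper bounds}

Given an STGC with track $t$, let $T=\{i:t(i)\ne t(i+1)\}$. Consecutive codewords are adjacent, so
\begin{equation}\label{eq:tile}
\text{for every $i$ there is exactly one $j$ with } i+h_j\in T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The codes were constructed in Section~\ref{sec:codes}. For the upper bound, let $h_j=(j-1)h$. Comparing \eqref{eq:tile} at $i$ and
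at $i+h$ shows that $T+nh=T$. So $t(i+nh)+t(i)$ is constant modulo $2$. Hence $W_{i+h}=gW_i$ for all $i$, with a fixed
$g\in\{\rho,\sigma\}$.

Every codeword has a $g$-orbit of size $N=P/\gcd(P,h)$. The map $g^N$ fixes two adjacent words, so its linear part $\rho^N$
fixes a unit vector. Thus $n\mid N$.

If $g=\sigma$, then $N=2n$, because $\sigma^n$ fixes no word. All codewords are free, so $P\le M(n)$. Also $h$ is odd, because
$\sigma$ changes parity. So $P/2n=\gcd(P,h)$ is odd, and \eqref{eq:parity} gives $P\le M(n)-2n$ when $n$ is even and not squarefree.

If $g=\rho$, all codewords are primitive. For odd $n$ this gives $P\le M(n)$. For even $n$ there are $M(n)-M(n/2)<M(n)$
primitive words. Since $2n$ divides both $P$ and $M(n)$, we get $P\le M(n)-2n$.

The last assertion of the theorem follows from $M(n)\ge2^n-\sum_{1\le i\le n/3}2^i$.
\end{proof}

For arbitrary heads we need the following theorem of Sands \cite{Sa}, whose proof we include for completeness. We write $G=A\oplus B$ if
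every element of $G$ is uniquely of the form $\alpha+\beta$ with $\alpha\in A$ and $\beta\in B$.

\begin{lemma}\label{lem:sands}
Let $G=A\oplus B$ be a finite cyclic group, where $|A|>1$ is a power of a prime $p$. Then $A$ or $B$ is invariant under a nonzero
translation.
\end{lemma}

\begin{proof}
Let $q\ne p$ be prime, and write $[S]$ for the sum of the elements of $S$ in the group algebra $\mathbb F_q[G]$. Then
$[A]^q[B]=|A|^{q-1}[G]=[G]$. By the Frobenius identity, every element of $G$ therefore has a representation $q\alpha+\beta$ with
$\alpha\in A$ and $\beta\in B$. By counting, it has exactly one. By iteration, the same holds with $q$ replaced by any positive
integer $r$ prime to $p$.

Write $G=\Z_{p^b}\times\Z_m$ with $p\nmid m$, and take $r\equiv1\pmod{p^b}$ with $m\mid r$. It follows that
$A=\{(\alpha,f(\alpha)):\alpha\in A_0\}$ for some $A_0\subseteq\Z_{p^b}$ and some function $f$. It also follows that
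$\Z_{p^b}=A_0\oplus B_y$ for every slice $B_y=\{i:(i,y)\in B\}$.

Let $\zeta$ be a primitive $p^b$th root of unity, and put $u=p^{b-1}$. The $p^b$th cyclotomic polynomial is irreducible over the $m$th
cyclotomic field. So, for coefficients $c_i$ in that field,
\begin{equation}\label{eq:cyc}
\sum_{i\in\Z_{p^b}}c_i\zeta^i=0\quad\Longleftrightarrow\quad c_{i+u}=c_i\text{ for all }i.
\end{equation}
Put $\theta(y)=\sum_{i\in B_y}\zeta^i$. If $\sum_{\alpha\in A_0}\zeta^\alpha\ne0$, then $\theta$ vanishes identically, and $B$ is
invariant under $(u,0)$ by \eqref{eq:cyc}. Otherwise $A_0+u=A_0$. Then either $A$ is invariant under $(u,0)$, or
$\delta=f(\alpha_0+u)-f(\alpha_0)$ is nonzero for some $\alpha_0\in A_0$.

In the last case, let $\psi$ be a character of $\Z_m$ with $\psi(\delta)\ne1$. By \eqref{eq:cyc}, the character
$(i,y)\mapsto\zeta^i\psi(y)$ has nonzero sum over $A$. So its sum over $B$, which is $\sum_y\theta(y)\psi(y)$, is zero. Fourier
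inversion gives $\theta(y+\delta)=\theta(y)$ for all $y$. By \eqref{eq:cyc}, the difference of the indicator functions of
$B_{y+\delta}$ and $B_y$ is constant on each coset of $\langle u\rangle$. No slice contains a whole coset, since $A_0+u=A_0$ and the
sum $A_0\oplus B_y$ is direct. So these constants are zero, and $B$ is invariant under $(0,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $n=p^a$ we have $M(n)=2^n-2^{n/p}$, so Theorem~\ref{thm:B} supplies a code of this period.

Consider any STGC of length $n$ and period $P$. Let $Q$ be the least period of $T$, a divisor of $P$. Then $t(i+Q)+t(i)$ is constant
modulo $2$. So $W_{i+2Q}=W_i$, and $P\mid2Q$. By \eqref{eq:tile}, the heads are distinct modulo $Q$, and their set $H$ satisfies
$\Z_Q=(-H)\oplus T$. By the choice of $Q$, no nonzero translation of $\Z_Q$ preserves $T$. By Lemma~\ref{lem:sands}, the group of
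translations preserving $H$ is nontrivial. Its order divides $|H|=p^a$, so it contains an element of order $p$.

Let $s$ be twice an integer representing this element. Since $p$ is odd, $s$ still has order $p$ modulo $Q$, and now $P\mid ps$. Define a
permutation $\pi$ by $h_j+s\equiv h_{\pi(j)}\pmod Q$. It has $n/p$ cycles, each of length $p$. Shifting $t$ by a multiple of $Q$
either preserves it or complements it. So there are constants $\varepsilon_j\in\mathbb F_2$ such that
\[
W_{i+s}=gW_i\ \text{ for all }i,\qquad\text{where }(gx)_j=x_{\pi(j)}+\varepsilon_j .
\]
Since $g^pW_0=W_0$, the $\varepsilon_j$ sum to zero on each cycle of $\pi$. Hence $g$ fixes exactly $2^{n/p}$ words. None of them is a
codeword, because $P\nmid s$ and so $W_{i+s}\ne W_i$. Therefore $P\le2^n-2^{n/p}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DD} C.~Degni and A.~A.~Drisko, Gray-ordered binary necklaces, \emph{Electron. J. Combin.} 14 (2007), R7.
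\bibitem{DGP} B.~Derrida, A.~Gervois and Y.~Pomeau, Iteration of endomorphisms on the real axis and representation of numbers,
\emph{Ann. Inst. H. Poincar\'e Sect. A} 29 (1978), 305--356.
\bibitem{Dz} C.~Dzoba, Optimal single-track Gray codes from Gray-ordered necklaces, arXiv:2610.24758 (2026).
\bibitem{EP} T.~Etzion and K.~G.~Paterson, Near optimal single-track Gray codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 779--789.
\bibitem{Fi} J.~Fink, Perfect matchings extend to Hamilton cycles in hypercubes, \emph{J. Combin. Theory Ser. B} 97 (2007), 1074--1076.
\bibitem{HPB} A.~P.~Hiltgen, K.~G.~Paterson and M.~Brandestini, Single-track Gray codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1555--1561.
\bibitem{KPRW} J.~Karhum\"aki, S.~Puzynina, M.~Rao and M.~A.~Whiteland, On cardinalities of $k$-abelian equivalence classes,
arXiv:1605.03319 (2016).
\bibitem{MSS} N.~Metropolis, M.~L.~Stein and P.~R.~Stein, On finite limit sets for transformations on the unit interval,
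\emph{J. Combin. Theory Ser. A} 15 (1973), 25--44.
\bibitem{Mu} T.~M\"utze, Combinatorial Gray codes---an updated survey, \emph{Electron. J. Combin.}, Dynamic Survey DS26, second edition (2024).
\bibitem{Sa} A.~D.~Sands, On the factorisation of finite abelian groups, \emph{Acta Math. Acad. Sci. Hungar.} 8 (1957), 65--86.
\bibitem{Sav} C.~Savage, A survey of combinatorial Gray codes, \emph{SIAM Rev.} 39 (1997), 605--629.
\bibitem{SE} M.~Schwartz and T.~Etzion, The structure of single-track Gray codes, \emph{IEEE Trans. Inform. Theory} 45 (1999), 2383--2396.
\bibitem{SD} M.~Shi and X.~Dai, A construction of optimal single-track Gray codes of length $2p$, arXiv:2611.36149 (2026).
\bibitem{Va} V.~Vajnovszki, More restrictive Gray codes for necklaces and Lyndon words, \emph{Inform. Process. Lett.} 106 (2008), 96--99.
\end{thebibliography}

\end{document}
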